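\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{proposition}[thm]{Proposition}

\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}
\newtheorem{definition}[thm]{Definition}

\newcommand{\Teich}{\mathcal{T}}
\newcommand{\Curve}{\mathcal{V}}
\newcommand{\En}{\mathrm{E}}

\title[Constant energy families of harmonic maps: a short proof]{A short proof of To\v{s}i\'c's theorem on constant energy families of harmonic maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\psi$ be a map from a closed surface to a convex cocompact manifold $M$ of negative Hermitian sectional curvature, not homotopic into a curve. To\v{s}i\'c proved that if the harmonic representatives of $\psi$ have constant energy along a connected complex submanifold of Teichm\"uller space, then they all factor holomorphically through one closed Riemann surface $Y$. We give a short proof. The regular germs of the harmonic maps in the family, taken up to reparametrization, form a connected Riemann surface, and $Y$ is obtained by filling in its punctures.
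\end{abstract}

\maketitle

\section{Introduction}
Let $\Sigma_g$ be a closed oriented surface of genus $g$, and let $\psi$ be a continuous map from $\Sigma_g$ to a convex cocompact manifold $M$ of negative curvature. For each point $X$ of Teichm\"uller space $\Teich_g$, the map $\psi$ has a harmonic representative $X\to M$, whose energy we denote by $\En_\psi(X)$. By a theorem of Toledo \cite{Toledo}, the function $\En_\psi$ is plurisubharmonic if the Hermitian sectional curvature of $M$ is negative.

It need not be strictly plurisubharmonic. If $h:Y\to M$ is harmonic and $q:X\to Y$ is a holomorphic branched cover, then $h\circ q$ is harmonic, with $\deg q$ times the energy of $h$. Moving the branch values of $q$ therefore deforms $X$ without changing the energy.

Toledo \cite[Remark 3]{Toledo} and Gromov \cite[\S 4.6]{Gromov} asked whether there is any other way to keep the energy constant. To\v{s}i\'c \cite[Theorem 1]{Tosic} showed that there is not. The purpose of this paper is to give a short proof of his theorem.

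\begin{theorem}[To\v{s}i\'c]\label{thm:main}
Let $M$ be a convex cocompact Riemannian manifold of negative Hermitian sectional curvature, and let $\psi:\Sigma_g\to M$ be a continuous map that is not homotopic into a curve. Suppose that $\En_\psi$ is constant on a connected complex submanifold $\mathcal{S}\subset\Teich_g$. Then there are a closed Riemann surface $Y$ and continuous maps $p:\Sigma_g\to Y$ and $\theta:Y\to M$, such that $\psi\simeq\theta\circ p$, and such that for every $X\in\mathcal{S}$ the homotopy class of $p$ contains a holomorphic map $X\to Y$.
\end{theorem}

The argument does not use the geometry of Teichm\"uller space, so we give it for arbitrary families of Riemann surfaces.

\begin{definition}
Let $\pi:\Curve\to B$ be a proper holomorphic submersion onto a connected complex manifold, whose fibres $X_t=\pi^{-1}(t)$ are connected Riemann surfaces. A smooth map $F:\Curve\to M$ is a \textit{harmonic family} if each $f_t=F|_{X_t}$ is harmonic. The family is \textit{non-abelian} if each $(f_t)_*:\pi_1(X_t)\to\pi_1(M)$ has non-abelian image.
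\end{definition}

\begin{theorem}\label{thm:family}
Let $M$ be a complete Riemannian manifold of negative Hermitian sectional curvature, and let $F:\Curve\to M$ be a non-abelian harmonic family in which the energy of $f_t$ does not depend on $t$. Then $F=h\circ q$, where $q:\Curve\to Y$ is a holomorphic map to a closed Riemann surface of genus at least two, non-constant on every fibre, and $h:Y\to M$ is harmonic.
\end{theorem}

When $M$ is convex cocompact and $\pi$ is topologically trivial, this is contained in \cite[Theorem 2]{Tosic}, which also allows singular fibres (see Remark \ref{rem:singular}). Earlier factorization theorems of this kind, for compact K\"ahler domains, are due to Jost--Yau \cite{JY} and Carlson--Toledo \cite{CT}.

\subsection{Outline and organization}
In \S\ref{sec:reduction} we list the classical facts that we use, and deduce Theorem \ref{thm:main} from Theorem \ref{thm:family}. The proof of Theorem \ref{thm:family} has three ingredients.

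\medskip
\textbf{Ingredient 1. Local factorization.} Near a point where $df_t\neq 0$, the neighbouring maps $f_s$ are holomorphic reparametrizations of $f_t$. We show this in \S\ref{sec:local} by solving an ordinary differential equation. The input is a pair of equations found by Toledo \cite[proof of Theorem 3]{Toledo}, which we obtain by integrating the Bochner identity of Siu \cite{Siu} and Sampson \cite{Sampson86} over the fibres. The link between the Siu--Sampson theory and $\En_\psi$ goes back to Gromov \cite[\S 4.6]{Gromov}.

\medskip
\textbf{Ingredient 2. The surface of germs $Y^\circ$.} We delete finitely many points from each fibre. We then identify two of the remaining points, in the same fibre or in different ones, if the harmonic maps have the same germ at them up to a holomorphic change of variable. In \S\ref{sec:germs} we show by unique continuation that the quotient $Y^\circ$ is a Riemann surface. It is connected by Ingredient 1. On a single surface, this equivalence relation was introduced by Gulliver--Osserman--Royden \cite{GOR} for branched minimal immersions, and by Sagman \cite{Sagman} for harmonic maps.

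\medskip
\textbf{Ingredient 3. Picard's theorem.} The surface $Y^\circ$ is hyperbolic. Let $Y$ be the result of filling in its cusps. By the big Picard theorem, the quotient map extends to a holomorphic map $X_t\to Y$ on every fibre, and this forces $Y$ to be compact. This is done in \S\ref{sec:proof}.

\medskip
For comparison, the proof in \cite{Tosic} shows that $F$ is pluriharmonic, and extends the foliation $\ker\partial F$ outside a set of codimension two. (Ingredient 1 describes this foliation where it is transverse to the fibres.) It then applies Sagman's factorization theorem to one fibre at a time, and shows by semicontinuity and a Baire category argument that the resulting quotients agree over an open subset of $\mathcal{S}$. To pass to all of $\mathcal{S}$, it studies the loci of branched covers in $\Teich_g$ through the non-abelian Hodge correspondence.

We make two changes. First, we take the quotient of all the fibres at once, so there are no quotients to compare and no conclusion to propagate from an open set. Second, we leave the deleted points to Picard's theorem. This replaces both the extension of the foliation and the analysis of branch points and zeros of the Hopf differential in \cite{GOR,Sagman}. No result of \cite{GOR,Sagman,Toledo,Tosic} is assumed.

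\section{Reduction to harmonic families}\label{sec:reduction}
We fix notation in \S\ref{subsec:notation} and recall some properties of harmonic maps in \S\ref{subsec:facts}. In \S\ref{subsec:reduction} we show that Theorem \ref{thm:family} implies Theorem \ref{thm:main}.

\subsection{Notation}\label{subsec:notation}
The metric $\langle\cdot,\cdot\rangle$ of $M$ is smooth, and its curvature tensor is $R(\xi,\eta)=[\nabla_\xi,\nabla_\eta]-\nabla_{[\xi,\eta]}$. We extend both complex multilinearly to $TM\otimes\mathbb{C}$, and set
\[
|\xi|^2=\langle\xi,\bar\xi\rangle,\qquad K(\xi,\eta)=\langle R(\xi,\eta)\bar\eta,\bar\xi\rangle.
\]
Negative Hermitian sectional curvature means that $K(\xi,\eta)<0$ whenever $\xi\wedge\eta\neq0$. In particular, the sectional curvatures are negative.

Holomorphic coordinates $(z,t)=(z,t_1,\dots,t_d)$ on $\Curve$ are \textit{adapted} if $\pi(z,t)=t$. Subscripts denote derivatives, so that $F_z=dF(\partial_z)$ is a local section of $F^*TM\otimes\mathbb{C}$. The pullback connection satisfies $\nabla_\alpha F_\beta=\nabla_\beta F_\alpha$, and the harmonicity of the maps $f_t$ reads $\nabla_{\bar z}F_z=0$.

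\subsection{Classical facts}\label{subsec:facts}
Let $f:X\to M$ be a non-constant harmonic map from a connected Riemann surface.
\begin{enumerate}
\item[(H1)] The Hopf differential $\langle f_z,f_z\rangle\,dz^2$ is holomorphic, and vanishes identically exactly when $f$ is weakly conformal. The zeros of $df$ are isolated, because $f_z$ is a holomorphic section of $f^*TM\otimes\mathbb{C}$ for the holomorphic structure defined by $\nabla_{\bar z}$.
\item[(H2)] A harmonic map $X\to M$ that agrees with $f$ on a non-empty open set is equal to $f$ \cite[Theorem 1]{Sampson78}.
\item[(H3)] Either $f$ is an immersion on a dense open set, or $f$ takes values in a geodesic \cite[Theorem 3]{Sampson78}.
\end{enumerate}
The last two facts come from Aronszajn's theorem \cite{Aronszajn}, which we also use directly. It concerns a scalar second order elliptic operator $L$ with smooth real coefficients on a connected domain, and a smooth vector-valued function $\delta$ that locally satisfies $|L\delta|\leq C(|\delta|+|D\delta|)$. If $\delta$ vanishes on a non-empty open set, then it vanishes identically.

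Suppose that $M$ is complete and negatively curved, and that $f_*\pi_1(X)$ is non-abelian. Then \textit{$f$ is an immersion on a dense open set}. Otherwise, by (H3), its lift to the universal covers takes values in a geodesic line. The group $f_*\pi_1(X)$ then acts freely and isometrically on this line, and so is abelian.

\subsection{Reducing Theorem \ref{thm:main} to Theorem \ref{thm:family}}\label{subsec:reduction}
Let $M,\psi,\mathcal{S}$ satisfy the hypotheses of Theorem \ref{thm:main}. Since $M$ is convex cocompact and negatively curved, each non-trivial element of $\pi_1(M)$ has a unique axis in the universal cover. As in Preissmann's theorem, a non-trivial abelian subgroup therefore acts freely and discretely on a line, and is infinite cyclic. If $\psi_*$ had trivial or infinite cyclic image, then $\psi$ would factor through a circle up to homotopy, because $M$ is aspherical. Hence $\psi_*$ has non-abelian image.

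Let $\pi:\Curve\to\mathcal{S}$ be the restriction of the universal curve. We recall the standard facts that make $\En_\psi$ a smooth function. Each fibre carries a harmonic map $f_t$ homotopic to $\psi$ \cite{ES,Labourie}, which is unique \cite{Hartman}. A Jacobi field along $f_t$ is parallel and vanishes wherever $f_t$ is an immersion, so it is zero. By the implicit function theorem \cite{EL}, the maps $f_t$ therefore combine to a smooth map $F:\Curve\to M$.

Theorem \ref{thm:family} now gives $F=h\circ q$. The markings identify $\Curve$ topologically with $\Sigma_g\times\mathcal{S}$. As $\mathcal{S}$ is connected, the holomorphic maps $q|_{X_t}$ are all homotopic to one map $p:\Sigma_g\to Y$. Theorem \ref{thm:main} follows with $\theta=h$. \qed

\medskip
For the rest of the paper, $M$ and $F:\Curve\to M$ satisfy the hypotheses of Theorem \ref{thm:family}. By \S\ref{subsec:facts}, each $f_t$ is an immersion on a dense open subset of $X_t$.

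\section{Local factorization of the combined map}\label{sec:local}
The constancy of the energy is used only through the following result.

\begin{proposition}\label{prop:local}
Let $(z,t)$ be adapted coordinates centred at a point where $F_z\neq0$. Then there is a holomorphic function $w$, defined near that point, such that
\[
w(z,0)=z\qquad\text{and}\qquad F(z,t)=F(w(z,t),0).
\]
\end{proposition}

We derive Toledo's equations in \S\ref{subsec:bochner}, and integrate them in \S\ref{subsec:ode}.

\subsection{The Bochner identity}\label{subsec:bochner}
\begin{lemma}\label{lm:bochner}
In any adapted coordinates, $\nabla_{\bar z}F_{t_j}=0$ and $F_{t_j}\wedge F_z=0$ for all $j$.
\end{lemma}
\begin{proof}
By fixing the other coordinates, we may assume that $B$ is a disk with coordinate $t=t_j$. Consider the $(1,1)$-form $\omega=i\langle\partial F\wedge\bar\partial F\rangle$ on $\Curve$. Locally,
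\[
\omega=i\sum_{\alpha,\beta\in\{z,t\}}\langle F_\alpha,F_{\bar\beta}\rangle\,d\alpha\wedge d\bar\beta,
\]
and $\int_{X_t}\omega$ is the energy $\En(t)$ of $f_t$. For $\beta\in\{z,t\}$, set
\[
A_\beta=\partial_t\langle F_z,F_{\bar\beta}\rangle-\partial_z\langle F_t,F_{\bar\beta}\rangle
=\langle F_z,\nabla_{\bar\beta}F_t\rangle-\langle F_t,\nabla_{\bar\beta}F_z\rangle.
\]
Then $i\partial\bar\partial\omega=Q\,(i\,dz\wedge d\bar z)\wedge(i\,dt\wedge d\bar t)$, where
\begin{align*}
Q&=\partial_{\bar t}A_z-\partial_{\bar z}A_t\\
&=2\langle\nabla_{\bar z}F_t,\nabla_{\bar t}F_z\rangle-2\langle\nabla_{\bar z}F_z,\nabla_{\bar t}F_t\rangle\\
&\qquad+\langle F_z,R(F_{\bar t},F_{\bar z})F_t\rangle-\langle F_t,R(F_{\bar t},F_{\bar z})F_z\rangle\\
&=2|\nabla_{\bar z}F_t|^2-2K(F_{\bar t},F_{\bar z}).
\end{align*}
The last step uses $\nabla_{\bar z}F_z=0$ and $\nabla_{\bar t}F_z=\nabla_zF_{\bar t}=\overline{\nabla_{\bar z}F_t}$. Thus $Q$ is a sum of two non-negative terms.

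Let $\chi\geq0$ be any smooth function on $B$ with compact support. Since $\pi$ is proper and $\En$ is constant, Stokes' theorem gives
\[
\int_\Curve(\chi\circ\pi)\,i\partial\bar\partial\omega=\int_\Curve\omega\wedge\pi^*(i\partial\bar\partial\chi)=\int_B\En\,i\partial\bar\partial\chi=0.
\]
Hence both terms of $Q$ vanish. By the curvature assumption, the vanishing of the second means that $F_t\wedge F_z=0$.
\end{proof}

\subsection{Proof of Proposition \ref{prop:local}}\label{subsec:ode}
Near the origin $F_z\neq0$, so by Lemma \ref{lm:bochner} there are smooth functions $a_j$ with
\begin{equation}\label{eq:kernel}
F_{t_j}+a_jF_z=0.
\end{equation}
Applying $\nabla_{\bar z}$ leaves $(\partial_{\bar z}a_j)F_z=0$, so $a_j$ is holomorphic in $z$. For small $(z,t)$, the equation
\[
\dot\zeta(s)=\sum_j t_j\,a_j(\zeta(s),st),\qquad\zeta(1)=z,
\]
has a solution on $0\leq s\leq1$. Put $w(z,t)=\zeta(0)$. Then $w$ is smooth and $w(z,0)=z$. Moreover, $w$ is holomorphic in $z$, since the right-hand side of the equation is holomorphic in $\zeta$. By \eqref{eq:kernel},
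\[
\frac{d}{ds}F(\zeta(s),st)=2\,\mathrm{Re}\sum_jt_j\left(a_jF_z+F_{t_j}\right)=0.
\]
Therefore $F=u\circ w$, where $u=F(\cdot,0)$.

It remains to see that $w$ is holomorphic in $t$. Substituting $F=u\circ w$ into \eqref{eq:kernel}, we get
\[
\left(w_{t_j}+a_jw_z\right)u_z(w)+\overline{w_{\bar t_j}}\;u_{\bar z}(w)=0.
\]
The vectors $u_z$ and $u_{\bar z}$ are independent on the dense set where $u$ is an immersion. Near the origin $w$ is a submersion, so the preimage of this set is dense as well. Hence $w_{\bar t_j}=0$. \qed

\section{The surface of germs}\label{sec:germs}
Let $\Phi_t$ be the Hopf differential of $f_t$. Define $X_t^\circ\subset X_t$ by deleting the zeros of $\Phi_t$ if $\Phi_t\not\equiv0$, and the zeros of $df_t$ if $\Phi_t\equiv0$. By (H1), only finitely many points are deleted. In both cases $df_t\neq0$ on $X_t^\circ$. We call the points of $\Curve^\circ=\bigcup_{t\in B}X_t^\circ$ \textit{regular}.

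\begin{definition}
For $x\in X_s$ and $y\in X_t$, we write $x\sim y$ if there is a biholomorphism $\phi$ from a neighbourhood of $x$ in $X_s$ to a neighbourhood of $y$ in $X_t$, with $\phi(x)=y$ and $f_s=f_t\circ\phi$.
\end{definition}

This is an equivalence relation on $\Curve$. Any such $\phi$ satisfies $\phi^*\Phi_t=\Phi_s$. Thus if $x\sim y$, then $\Phi_s\equiv0$ exactly when $\Phi_t\equiv0$, and $x$ is regular exactly when $y$ is. Let
\[
q:\Curve^\circ\longrightarrow Y^\circ:=\Curve^\circ/{\sim}
\]
be the quotient map, and define $h:Y^\circ\to M$ by $h\circ q=F$. The goal of this section is the following.

\begin{proposition}\label{prop:germs}
The set $Y^\circ$ has the structure of a connected Riemann surface for which $q$ is holomorphic, each $q|_{X_t^\circ}$ is a local biholomorphism, and $h$ is harmonic.
\end{proposition}

We prove a lemma on limits of equivalent points in \S\ref{subsec:limits}, and use it to construct charts in \S\ref{subsec:charts}.

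\subsection{Limits of equivalent points}\label{subsec:limits}
The next lemma is the elementary part of the theory in \cite{GOR,Sagman}. The use of natural coordinates in Case 1 is taken from Sagman \cite[\S 2.2]{Sagman}, and Case 2 is the unique continuation property of \cite[Lemma 2.10]{GOR}.

\begin{lemma}\label{lm:limits}
Suppose that $x_n\to x$ in $X_s^\circ$ and $y_n\to y$ in $X_t^\circ$, and that $x_n\sim y_n$ for all $n$. Then
\begin{enumerate}
\item\label{item:closed} $x\sim y$, and
\item\label{item:injective} if $x=y$, then $x_n=y_n$ for all large $n$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $\phi_n$ be a biholomorphism that realizes $x_n\sim y_n$.

\smallskip
\textbf{Case 1. $\Phi_s\not\equiv0$ and $\Phi_t\not\equiv0$.} Choose coordinates centred at $x$ and at $y$, ranging over a disk $\{|z|<2r\}$, in which the two Hopf differentials equal $dz^2$. If $x=y$, use the same coordinate twice. Let $u$ and $v$ be the expressions of $f_s$ and $f_t$ in these coordinates. As $\phi_n$ preserves $dz^2$, its derivative near $x_n$ is a constant $\epsilon_n=\pm1$. Hence
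\begin{equation}\label{eq:translate}
u(x_n+\zeta)=v(y_n+\epsilon_n\zeta)
\end{equation}
for $\zeta$ near $0$. For large $n$, both sides are harmonic maps on $\{|\zeta|<r\}$, so by (H2) they agree on this whole disk. Passing to the limit along a subsequence on which $\epsilon_n$ is constant gives $u(\zeta)=v(\pm\zeta)$. This proves (\ref{item:closed}).

If $x=y$, then $u=v$, and \eqref{eq:translate} gives $u_z(x_n)=\epsilon_nu_z(y_n)$. Since $u_z(0)\neq0$, we have $\epsilon_n=1$ for large $n$. Fix a point $\zeta$ with $|\zeta|<r$ at which $u$ is an immersion. Then $u$ is injective near $\zeta$, while $u(\zeta+x_n)=u(\zeta+y_n)$. This proves (\ref{item:injective}).

\smallskip
\textbf{Case 2. $\Phi_s\equiv0$ and $\Phi_t\equiv0$.} Now $f_s$ and $f_t$ are conformal minimal embeddings near $x$ and $y$, so (\ref{item:injective}) is clear. Their values and tangent planes at $x_n$ and $y_n$ agree, so the same holds at $x$ and $y$. In suitable coordinates on $M$, they therefore map neighbourhoods $U\ni x$ and $V\ni y$ diffeomorphically onto the graphs of two functions $G_1,G_2:\Omega\to\mathbb{R}^{\dim M-2}$ over the same disk $\Omega\subset\mathbb{R}^2$. Both functions solve the minimal surface system, which has the form
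\[
\sum_{i,j}\gamma^{ij}(\cdot,G,DG)\,\partial_i\partial_jG=b(\cdot,G,DG),
\]
where $(\gamma^{ij})$ is the inverse of the induced metric and $b$ is smooth. Subtracting the two equations, we see that $\delta=G_1-G_2$ locally satisfies $|L\delta|\leq C(|\delta|+|D\delta|)$, with $L=\sum\gamma^{ij}(\cdot,G_1,DG_1)\partial_i\partial_j$.

Fix $n$ with $x_n\in U$ and $y_n\in V$. Since $x_n\sim y_n$, the function $\delta$ vanishes on a non-empty open set, so $\delta\equiv0$ by Aronszajn's theorem. Thus $(f_t|_V)^{-1}\circ f_s:U\to V$ is a conformal diffeomorphism that takes $x$ to $y$. It equals $\phi_n$ near $x_n$, and $U$ is connected, so it is holomorphic. This proves (\ref{item:closed}).
\end{proof}

\subsection{Proof of Proposition \ref{prop:germs}}\label{subsec:charts}
By Lemma \ref{lm:limits}(\ref{item:injective}), each point of each $X_t^\circ$ lies in a coordinate disk $D\subset X_t^\circ$ on which $q$ is injective. We take the maps $(q|_D)^{-1}:q(D)\to D$ as charts on $Y^\circ$, and give $Y^\circ$ the topology that they define. To see that the charts are compatible, suppose that $\phi$ realizes $x\sim y$, with $x\in D$ and $y\in D'$. Then $x'\sim\phi(x')$ for all $x'\in D$ near $x$. Hence the transition map from $D$ to $D'$ is defined near $x$, and equals $\phi$ there.

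If $q(x)$ and $q(y)$ have no disjoint neighbourhoods, then there are sequences $x_n\sim y_n$ as in Lemma \ref{lm:limits}, and so $q(x)=q(y)$. Thus $Y^\circ$ is Hausdorff. By construction, $q|_{X_t^\circ}$ is a local biholomorphism. In the chart $D$, the map $h$ is $f_t|_D$, so it is harmonic.

Now apply Proposition \ref{prop:local} at a regular point $x$. Near $x$ we have $w_z\neq0$, and therefore
\[
(z,t)\sim(w(z,t),0).
\]
This shows that all points of $\Curve$ near $x$ are regular, and that in the chart at $x$ the map $q$ is given by $w$. Hence $\Curve^\circ$ is open, and $q$ is a holomorphic submersion. Finally, $\pi:\Curve^\circ\to B$ is an open surjection with connected fibres and connected base, so $\Curve^\circ$ is connected. Its image $Y^\circ$ under the continuous open map $q$ is then connected and second countable. \qed

\section{Proof of Theorem \ref{thm:family}}\label{sec:proof}
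We have factored $F$ over $\Curve^\circ$, and it remains to restore the deleted points. We recall Picard's theorem in \S\ref{subsec:picard}, and apply it in \S\ref{subsec:finish}.

\subsection{Picard's theorem}\label{subsec:picard}
Let $\mathbb{H}$ be the upper half-plane, $\mathbb{D}$ the unit disk, and $\mathbb{D}^*=\mathbb{D}\setminus\{0\}$. Let $W=\mathbb{H}/\Gamma$ be a hyperbolic Riemann surface, not necessarily of finite type. If $P\leq\Gamma$ is a maximal parabolic subgroup, then the covering $\mathbb{D}^*\cong\mathbb{H}/P\to W$ embeds a punctured neighbourhood of $0$ as a cusp of $W$. Adding one point to each cusp gives a connected Riemann surface $\widehat W$, in which the added points form a closed discrete set, and each of these coverings extends to a holomorphic map $\mathbb{D}\to\widehat W$ (see \cite[\S\S1.3, 1.5]{Shimura}).

The following form of the big Picard theorem is due to Ohtsuka \cite{Ohtsuka}; see also \cite{Royden}. We include the usual proof.

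\begin{lemma}\label{lm:picard}
Every holomorphic map $\varphi:\mathbb{D}^*\to W$ extends to a holomorphic map $\mathbb{D}\to\widehat W$.
\end{lemma}
\begin{proof}
Write $\mathbb{D}^*=\mathbb{H}/\mathbb{Z}$, and lift $\varphi$ to $\tilde\varphi:\mathbb{H}\to\mathbb{H}$. Then $\tilde\varphi(\tau+1)=\gamma\tilde\varphi(\tau)$ for some $\gamma\in\Gamma$. By the Schwarz--Pick lemma, $\gamma$ moves $\tilde\varphi(\tau)$ by at most $d_{\mathbb{H}}(\tau,\tau+1)$, which tends to zero as $\mathrm{Im}\,\tau\to\infty$. So $\gamma$ is either trivial, or lies in a maximal parabolic subgroup $P$. Accordingly, $\varphi$ lifts to a map from $\mathbb{D}^*$ to $\mathbb{H}\cong\mathbb{D}$ or to $\mathbb{H}/P\cong\mathbb{D}^*$. By Riemann's removable singularity theorem and the maximum principle, the lift extends to a map $\mathbb{D}\to\mathbb{D}$. Composing with the projection $\mathbb{D}\to\widehat W$ gives the extension.
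\end{proof}

\subsection{Finishing the proof}\label{subsec:finish}
\textbf{Step 1. The surface $Y$.} On $X_t^\circ$ we have $f_t=h\circ q$, and $\pi_1(X_t^\circ)\to\pi_1(X_t)$ is onto. Hence $\pi_1(Y^\circ)$ is non-abelian, and $Y^\circ$ is hyperbolic by the uniformization theorem. Let $Y=\widehat{Y^\circ}$. By Lemma \ref{lm:picard}, each $q|_{X_t^\circ}$ extends to a non-constant holomorphic map $q_t:X_t\to Y$. Its image is open and compact. Therefore $q_t$ is onto, and $Y$ is a closed Riemann surface.

\smallskip
\textbf{Step 2. The map $h$.} Fix $t$, and let $y=q_t(x)$ be one of the finitely many points of $Y\setminus Y^\circ$. If $U$ is a small neighbourhood of $x$ in $X_t$, then $q_t(U)$ is a neighbourhood of $y$, and $h$ maps $q_t(U)\setminus\{y\}$ into $f_t(U)$. So $h$ has a limit at $y$. Thus $h$ extends continuously to $Y$, and by continuity $f_t=h\circ q_t$ on $X_t$ for every $t$. In particular $\pi_1(Y)$ is non-abelian, so $Y$ has genus at least two.

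The energy of $h$ is that of $f_t$ divided by $\deg q_t$, so it is finite. A harmonic map on a punctured disk with finite energy and relatively compact image extends to a smooth harmonic map on the disk \cite[Theorem 3.6]{SU}. Hence $h$ is harmonic on $Y$. (Theorem \ref{thm:main} needs only the continuity of $h$.)

\smallskip
\textbf{Step 3. The map $q$.} The maps $q_t$ define an extension $q:\Curve\to Y$ with $F=h\circ q$. It is holomorphic on $\Curve^\circ$ and on each fibre. Take adapted coordinates $(z,t)\in\mathbb{D}\times\mathbb{D}^d$ centred at an arbitrary point. By the Schwarz--Pick lemma, the maps $q(\cdot,t):\mathbb{D}\to Y$ are all $1$-Lipschitz for the hyperbolic metrics. For any $t_0$, the map $t\mapsto q(z,t)$ is continuous at $t_0$ for the dense set of $z$ with $(z,t_0)\in\Curve^\circ$. These two facts imply that $q$ is continuous.

Near the origin, $q$ therefore takes values in a chart of $Y$. Choose a small $r>0$ such that the circle $\{|z|=r,\ t=0\}$ lies in the open set $\Curve^\circ$. For $|z|<r$ and small $t$, Cauchy's formula on the fibre gives
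\[
q(z,t)=\frac{1}{2\pi i}\int_{|\zeta|=r}\frac{q(\zeta,t)}{\zeta-z}\,d\zeta,
\]
and the right-hand side is holomorphic in $(z,t)$. This completes the proof of Theorem \ref{thm:family}, and with it that of Theorem \ref{thm:main}. \qed

\begin{remark}\label{rem:singular}
Singular fibres can be allowed, as in \cite[Theorem 2]{Tosic}. Suppose that $\Curve$ is the complement of a proper analytic subset in a connected complex manifold $\overline{\Curve}$, and that $F$ extends continuously to $\overline{\Curve}$. By Kwack's theorem \cite{Kwack}, every holomorphic map from $\Curve$ to a closed hyperbolic Riemann surface extends holomorphically to $\overline{\Curve}$. In particular $q$ extends, and $F=h\circ q$ holds on $\overline{\Curve}$ by continuity.
\end{remark}

\end{document}
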